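\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Proof}{\noindent{\it Proof:\ }\ }
\newcommand{\ProofL}{\noindent{\it Proof of the lemma:\ }\ }
\newcommand{\cqfd}{\ensuremath{\blacksquare}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\No}{\mathcal{N}ilp}

\begin{document}

\title{\bf On the Hitchin morphism for $t$-connections: a determinant formula}
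\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective curve in characteristic $p>0$. Laszlo and
Pauly extended the Hitchin morphism to the stack of $t$-connections on $X$
by showing that the characteristic polynomial of the $p$-curvature descends
along the Frobenius. We deduce their theorem from the multiplicativity of
the determinant: the descended polynomial, evaluated at $T^p$, is the
characteristic polynomial of the $t$-connection itself, acting on the
Frobenius direct image of the bundle. We also give a short proof of their
semi-stable reduction theorem.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective curve over a field $k$ of characteristic
$p>0$, and let $\Co(r,X)$ be the stack of vector bundles of rank $r$ and
degree zero on $X$ endowed with a $t$-connection $\nabla$. Its fibre at
$t=0$ is the stack of Higgs bundles, which the Hitchin morphism sends to
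$W=\oplus_{i=1}^rH^0(X,\omega_X^i)$. The main theorem of Laszlo and Pauly
(\cite{LP} Proposition 3.2) says that the characteristic polynomial of the
$p$-curvature $\Psi$ of $\nabla$ comes from the Frobenius twist $X^{(p)}$.
This gives a deformation
$$H:\ \Co(r,X)\longrightarrow W^{(p)}\times\A^1$$
of the Hitchin morphism.

\bigskip
\noindent
The proof in this note (Proposition \ref{main}) is the following. Let $z$ be
a local coordinate. The operator $D=\nabla(\dd/\dd z)$ is linear over
$\OO_{X^{(p)}}$, so it has a characteristic polynomial, and $\Psi=D^p$. Hence
$$\Det_{\OO_{X^{(p)}}}(T-D)^p=\Det_{\OO_{X^{(p)}}}(T^p-\Psi)
=\Det_{\OO_X}(T^p-\Psi)^p .$$
Over a reduced base we may remove the exponents $p$, and this is the theorem.
An arbitrary base is treated by lifting a matrix to a polynomial ring.

\bigskip
\noindent
The argument of \cite{LP}, due to Bost, differentiates $\det(\Id-T\Psi)$,
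expands the result in traces, shows that $t$ kills these traces, cancels $t$
and applies Cartier's theorem. It is written for an integral base; for a
noetherian one see the appendix of \cite{dCFH}. Other treatments use the
Azumaya algebra of differential operators \cite{Gro} \cite{Hao} \cite{Langer}
or de Rham stacks \cite{Barz}. None of these tools is needed here. The two
closest results are the following. Bostan, Caruso and Schost identify, for a
differential operator over $k(x)$, the characteristic polynomial of the
$p$-curvature with a reduced norm (\cite{BCS} section 3.2). Hao uses the norm
formula for the Frobenius, our Lemma \ref{norm}, to compare the
characteristic polynomial of a twisted endomorphism with that of its direct
image (\cite{Hao} Propositions 2.1.1 and 4.3.1). What we add is the use of
the $p^{\mathrm{th}}$ root $D$ which $\Psi$ acquires on the direct image.

\bigskip
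\noindent
The main theorem is completely proved in section 3. The last two sections
deal with the other result of \cite{LP}: $H$ is universally closed on
semi-stable nilpotent $t$-connections. We prove this without assuming
nilpotence. In that generality properness is due to Groechenig \cite{Gro} for
$t=1$, and to de Cataldo and Zhang \cite{dCZ} and Langer \cite{Langer} for
the moduli spaces of $t$-connections. A first model comes from the
Cayley-Hamilton theorem, as is usual for Higgs bundles (compare \cite{Nit},
\cite{Langer}). It is improved by Langton's elementary modifications
\cite{Lan}, and a Quot scheme is used as in \cite{HL} Theorem 2.B.1. The
simplification lies in the proof that the process stops. A single inequality
(Lemma \ref{bound}) shows this for any choice of destabilizing quotients,
without maximal destabilizing subsheaves, passage to a limit or
algebraization.

\section{Notations}

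The field $k$ has characteristic $p>0$. Curves are smooth and projective,
with geometrically connected fibres. We write $X$ for a curve over $k$, $\X$
for a curve over a base $S$, and $\omega$ for the relative canonical bundle.

\subsection{}\label{frob}
Let $F:X\ra X^{(p)}$ be the relative Frobenius. We regard
$$W=\bigoplus_{i=1}^rH^0(X,\omega_X^i),\quad
W^{(p)}=\bigoplus_{i=1}^rH^0(X^{(p)},\omega_{X^{(p)}}^i),\quad
V=\bigoplus_{i=1}^rH^0(X,\omega_X^{pi})$$
as affine spaces over $k$. The second one is the Frobenius twist of the
first, and $F_W:W\ra W^{(p)}$ denotes the relative Frobenius. Since
$F^*\omega_{X^{(p)}}=\omega_X^p$, pull-back gives a linear embedding
$F^*:W^{(p)}\hookrightarrow V$. The composite $F^*\circ F_W$ is
$(h_i)\mapsto(h_i^p)$.

\subsection{}\label{local}
Let $S$ be a $k$-scheme. Then $X\times S$ has a basis of open sets $\Spec(B)$
with
$$B=(\OO(U)\otimes_kR)[1/a],$$
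where $\Spec(R)\subset S$ and $U\subset X$ are affine open sets, $U$ has an
\'etale coordinate $z$, and $0\neq a\in\OO(U)\otimes_k R$. The corresponding
open set of $X^{(p)}\times S$ has ring
$B'=(\OO(U^{(p)})\otimes_kR)[1/a^p]$. As $z$ is \'etale, the relative
Frobenius of $U$ is a base change of that of $\A^1$ (\cite{St} Tag 0EBS).
Therefore
$$B=B'\oplus B'z\oplus\cdots\oplus B'z^{p-1},\qquad z^p\in B'.$$
The derivation $\partial=\dd/\dd z$ kills $R$ and all $p^{\mathrm{th}}$
powers, so it is $B'$-linear. The derivation $\partial^p$ kills $z$, so it is
zero.

\section{The stack of $t$-bundles}

\subsection{}\label{chart}
Let $t\in H^0(S,\OO)$. A $t$-bundle on $\X$ is a vector bundle $\E$, of rank
$r$ and of degree zero on the fibres, together with an $\OO_S$-linear map
$\nabla:\E\ra\E\otimes\omega$ such that
$\nabla(fe)=te\otimes\dd f+f\nabla(e)$. The $t$-bundles on the curves
$X\times S$ form the stack $\Co(r,X)$ over $\A^1$.

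Consider a $t$-bundle on $X\times S$, and an open set as in (\ref{local}) on
which $\E$ has a basis $(e_j)$. There $\nabla$ is given by the operator
$$D=\nabla(\partial)=t\partial+A\qquad\mbox{on } B^r,$$
where $A$ is an $r\times r$ matrix over $B$, subject to no condition. We call
the data $(U,z,R,t,a,A)$ a chart.

\begin{lemma}\label{lift}
Every chart is obtained, by base change along a surjection
$\tilde R\ra R$, from a chart in which $\tilde B$ is a domain and
$\tilde t\neq0$.
\end{lemma}

\Proof Let $\tilde R$ be the polynomial ring over $k$ with one variable for
each element of $R$, and let $\tilde t$ be the variable attached to $t$. Lift
$a$ to $\tilde a$. Then $\tilde B=(\OO(U)\otimes_k\tilde R)[1/\tilde a]$ is a
domain which maps onto $B$, and we lift the entries of $A$. \cqfd

\subsection{}\label{pcurv}
The $p$-curvature of $\nabla$ assigns to a relative vector field $\theta$ the
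operator
\begin{equation}\label{psi}
\Psi(\theta)=\nabla(\theta)^p-t^{p-1}\nabla(\theta^p).
\end{equation}
It is $\OO$-linear on $\E$ and depends $p$-linearly on $\theta$. For $t=1$
this is classical (\cite{Katz} section 5). For invertible $t$ it follows
because (\ref{psi}) is $t^p$ times the $p$-curvature of $\nabla/t$. In general
it follows from Lemma \ref{lift}, since
$\tilde B\subset\tilde B[1/\tilde t]$.

Thus $\Psi$ is a linear map $\E\ra\E\otimes\omega^p$, given in a chart by
$\Psi(\partial)=D^p$. Write
$$\det(T-\Psi)=T^r+s_1T^{r-1}+\cdots+s_r,\qquad
s_i\in H^0(X\times S,\omega^{pi}).$$
The $s_i$ and $t$ define a morphism $\Char:\Co(r,X)\ra V\times\A^1$. For
$t=0$ the map $\nabla$ is itself linear, and the coefficients of
$\det(T-\nabla)$ define the Hitchin morphism $\Hit$, with values in $W$.

\subsection{}
We recall a standard fact of linear algebra.

\begin{lemma}\label{norm}
Let $B'\subset B$ be commutative rings of characteristic $p$ such that $B$
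has a $B'$-basis $1,z,\ldots,z^{p-1}$ with $z^p\in B'$. For every $B$-linear
endomorphism $u$ of $B^r$ one has $\Det_{B'}(u)=\Det_B(u)^p$.
\end{lemma}

\Proof Extend the scalars from $B'$ to $B$. One has
$B\otimes_{B'}B=B[\varepsilon]/(\varepsilon^p)$ with
$\varepsilon=1\otimes z-z\otimes1$. In the basis $(\varepsilon^ne_j)$ the
matrix of $1\otimes u$ is block triangular, with $p$ diagonal blocks equal to
$u$. \cqfd

\bigskip

We come to the main theorem.

\begin{proposition}\label{main}
There is a unique morphism $H:\Co(r,X)\ra W^{(p)}\times\A^1$ over $\A^1$ such
that $(F^*\times\Id)\circ H=\Char$. Its fibre over $0\in\A^1$ is
$F_W\circ\Hit$. In a chart it is given by
\begin{equation}\label{formula}
\Det_B(T^p-D^p)=\Det_{B'}(T-D),
\end{equation}
where on the right $B^r$ is viewed as a free $B'$-module of rank $pr$.
\end{proposition}

\Proof Both sides of (\ref{formula}) commute with base change in $R$. By
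Lemma \ref{lift} we may therefore prove it assuming that $B$ is a domain. We
have $(T-D)^p=T^p-D^p$, and this operator is $B[T]$-linear. Lemma \ref{norm},
applied to $B'[T]\subset B[T]$, gives
$$\Det_{B'}(T-D)^p=\Det_{B'}(T^p-D^p)=\Det_B(T^p-D^p)^p .$$
The $p^{\mathrm{th}}$ power map of the domain $B[T]$ is injective, whence
(\ref{formula}).

Now take a $t$-bundle on $X\times S$, with $S$ arbitrary. By (\ref{formula}),
$s_i$ lies in $B'\cdot(\dd z)^{pi}$ in every chart. In other words, $s_i$ is a
global section of the subsheaf $\omega^i_{X^{(p)}\times S/S}$ of
$(F\times\Id)_*\omega^{pi}$. So $\Char$ factors, necessarily uniquely, through
the closed subscheme $W^{(p)}\times\A^1$ of $V\times\A^1$.

If $t=0$, then $D=A$ and $\Det_B(T^p-A^p)=\Det_B(T-A)^p$. Hence $s_i=h_i^p$,
where $(h_i)=\Hit(\E,\nabla)$, and we conclude by (\ref{frob}). \cqfd

\begin{remark}\rm
In \cite{LP} the target of $H$ is written $W\times\A^1$, with $W$ embedded
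$p$-linearly in $V$. This amounts to identifying $W$ and $W^{(p)}$ through
$F_W$, which is bijective on geometric points; the fibre of $H$ over $0$ is
then $\Hit$. The assertion proved there for families is descent to
$X^{(p)}\times S$, as above.

For morphisms of $k$-stacks the twist cannot be omitted. Let $X$ be an
elliptic curve with a vector field $\theta\neq0$ such that $\theta^p=\theta$.
Over $S=\Spec(k[t,x])$ take $\E=\OO$ and $\nabla(\theta)=t\theta+x$. Then
$\Psi(\theta)=x^p-t^{p-1}x$, which is not a $p^{\mathrm{th}}$ power in
$k[t,x]$.
\end{remark}

\section{The stack of semi-stable $t$-bundles}

This section collects standard preliminaries to the properness statement. We
use two theorems of Grothendieck on a projective scheme over a noetherian
base $S$. First, flat quotients of a coherent sheaf with a given Hilbert
polynomial are parameterized by a projective $S$-scheme \cite{FGA}. Second, if
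$\mathcal F$ and $\mathcal G$ are coherent and $\mathcal G$ is $S$-flat, then
$S'\mapsto\Hom(\mathcal F_{S'},\mathcal G_{S'})$ is represented by an affine
$S$-scheme of finite type (\cite{EGA} 7.7.8). In particular the vanishing of a
map $\mathcal F\ra\mathcal G$ defines a closed subscheme of $S$.

\subsection{}
Let $(\E,\nabla)$ be a $t$-bundle on $\X$. A subsheaf $\N\subset\E$ is
invariant if the map
\begin{equation}\label{second}
\N\ra(\E/\N)\otimes\omega
\end{equation}
induced by $\nabla$, which is $\OO_\X$-linear, is zero. The $t$-bundle is
semi-stable if no geometric fibre has an invariant subsheaf of positive
degree.

\begin{lemma}\label{quot}
Let $S$ be affine and noetherian.

(i) The quotients of negative degree of the geometric fibres of $\E$ have
only finitely many types, where the type is the pair (rank, degree).

(ii) There is a proper $S$-scheme $Z$ whose $S'$-points are the $S'$-flat
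quotients of $\E_{S'}$ with invariant kernel and with fibres of negative
degree.
\end{lemma}

\Proof Choose a relatively ample line bundle $L$ such that $\E\otimes L$ is
globally generated. If $G$ is a quotient of a fibre of $\E$, then
$\deg(G\otimes L)\geq0$, so $\deg G\geq-r\deg L$. This proves (i). The scheme
$Z$ is the zero scheme of (\ref{second}) in the union of the finitely many
corresponding Quot schemes. \cqfd

\bigskip

The image of $Z$ in $S$ is closed, and its complement is the semi-stable
locus. Hence semi-stable $t$-bundles form an open substack $\Co^{ss}(r,X)$ of
$\Co(r,X)$. For $l\geq1$ the equations $s_1=\cdots=s_r=0$ and $\Psi^l=0$
define a closed substack $\No^{ss}_l(r,X)$ of $\Co^{ss}(r,X)$, the stack of
semi-stable $t$-bundles which are nilpotent of exponent $\leq l$.

\subsection{}
The stack $\M(r,X)$ of bundles of rank $r$ and degree zero is algebraic,
quasi-separated and locally of finite type (\cite{LMB} 4.6.2.1). An upper
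bound on the slopes of subbundles defines an open substack of finite type.
We include the usual proof of the next lemma, which is essentially that of
\cite{LP}.

\begin{lemma}\label{finite}
The stack $\Co^{ss}(r,X)$ is algebraic, quasi-separated and of finite type.
\end{lemma}

\Proof A $t$-connection on $\E$ is a linear map from the bundle of first
order jets of $\E$ to $\E\otimes\omega$ which restricts to $t\,\Id$ on the
subbundle $\E\otimes\omega$. So $\Co(r,X)\ra\M(r,X)\times\A^1$ is affine and
of finite type, and it remains to bound slopes.

Let $(E,\nabla)$ be a geometric point of $\Co^{ss}(r,X)$. Let
$E_1\subset\cdots\subset E_m=E$ be the Harder-Narasimhan filtration of the
bundle $E$, with slopes $\mu_1>\cdots>\mu_m$. For $i<m$ the subbundle $E_i$
has positive degree, so the map $E_i\ra(E/E_i)\otimes\omega$ is not zero. This
forces $\mu_i\leq\mu_{i+1}+\deg\omega$. Since $\mu_m\leq0$, we get
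$\mu_1\leq(r-1)\max(0,\deg\omega)$. \cqfd

\section{Semi-stable reduction}

The following two statements contain Propositions 5.1 and 5.2 of \cite{LP}.

\begin{proposition}\label{closed}
The morphism $H:\Co^{ss}(r,X)\ra W^{(p)}\times\A^1$ is of finite type and
universally closed. So is $H:\No^{ss}_l(r,X)\ra\A^1$ for every $l\geq1$.
\end{proposition}

The second assertion follows from the first, because $\No_l^{ss}(r,X)$ is
closed in $H^{-1}(0\times\A^1)$. For the first we use Lemma \ref{finite} and
the valuative criterion (\cite{LMB} chapter 7, \cite{AHH} Appendix A): a
morphism of finite type between noetherian algebraic stacks is universally
closed if, for every discrete valuation ring $R$, a lifting of an $R$-point of
the target over the fraction field extends to a lifting over $R$. As our
target is a separated scheme, it suffices to prove the following.

\begin{proposition}\label{reduction}
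Let $R$ be a discrete valuation ring of characteristic $p$ with fraction
field $K$, let $t\in R$ and let $\X$ be a curve over $R$. Let $(\E_K,\nabla)$
be a semi-stable $t$-bundle on $\X_K$ such that
$s_i\in H^0(\X,\omega^{pi})$ for all $i$. Then $(\E_K,\nabla)$ extends to a
semi-stable $t$-bundle on $\X$. In particular this holds if $\Psi$ is
nilpotent, and the extension then has the same exponent of nilpotence.
\end{proposition}

Here $\X$ need not be a product. Since $t$ is zero or invertible in $K$, the
definitions of (\ref{pcurv}) apply on $\X_K$, and by restriction to any
extension.

\bigskip

\Proof Let $\pi$ be a uniformizer, $\kappa$ the residue field, $\X_0$ the
special fibre and $\xi$ its generic point. A model is a $t$-bundle on $\X$
extending $(\E_K,\nabla)$. On a model, $\Psi^l$ vanishes if and only if it
vanishes on $\X_K$. So we only have to find a semi-stable model.

\begin{lemma}\label{model}
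There exists a model.
\end{lemma}

\ProofL Let $z$ be an \'etale coordinate near $\xi$. The operator
$D=\nabla(\partial)$ acts on the space of rational sections of $\E_K$; let
$(e_j)$ be a basis of this space over the function field. By the hypothesis
on the $s_i$ and the Cayley-Hamilton theorem for $D^p$, the operator $D^{pr}$
is a left $\OO_{\X,\xi}$-linear combination of lower powers of $D$. Together
with the Leibniz rule, this shows that $D$ preserves the lattice
$$\Lambda=\sum_{j=1}^r\ \sum_{n=0}^{pr-1}\OO_{\X,\xi}\,D^ne_j .$$
A basis of $\Lambda$ is a basis of $\E_K$ outside finitely many points of
$\X_K$. Let $U$ be the complement of their closure in $\X$. Gluing $\OO_U^r$
to $\E_K$ by this basis gives a bundle on the complement of a finite set of
closed points of $\X_0$. The bidual $\E$ of a coherent extension is a vector
bundle, because $\X$ is regular of dimension two, and $\E_\xi=\Lambda$. For a
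local section $e$ of $\E$, the rational section $\nabla(e)$ of
$\E\otimes\omega$ is regular over $K$ and at $\xi$. It is thus regular in
codimension one, hence regular. \cqfd

\bigskip

Fix a model $\E$. For a coherent sheaf $Q$ on $\X$ killed by a power of $\pi$,
put
$$\deg Q=\chi(Q)-\mathrm{length}(Q_\xi)\,\chi(\OO_{\X_0}),$$
where $\chi$ is computed with lengths of $R$-modules. This function is
additive in exact sequences, and it is the usual degree for sheaves on $\X_0$.

\begin{lemma}\label{bound}
The numbers $\deg(\E/\E')$ are bounded below when $\E'$ runs through the
models contained in $\E$.
\end{lemma}

\ProofL Let $Z$ be the scheme attached to $\E$ by Lemma \ref{quot}. It is of
finite type over $R$, and its generic fibre is empty since $\E_K$ is
semi-stable. Hence $\pi^N=0$ on $Z$ for some $N$.

Put $Q=\E/\E'$ and $Q_i=\pi^iQ/\pi^{i+1}Q$, so that $\deg Q=\sum_i\deg Q_i$.
The sheaf $Q_0$ is a quotient of $\E/\pi\E$, and multiplication by $\pi$ gives
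surjections
$$Q_0\twoheadrightarrow Q_1\twoheadrightarrow Q_2\twoheadrightarrow\cdots$$
By Lemma \ref{quot} (i), the types of the $Q_i$ of negative degree belong to a
finite set independent of $\E'$. It is enough to show that each of these types
occurs at most $N$ times.

Suppose that $Q_i$ and $Q_{i+n-1}$ have the same type, of negative degree. The
kernel of $Q_i\twoheadrightarrow Q_{i+n-1}$ has rank and degree zero, so it
vanishes. Hence all the maps $Q_i\ra\cdots\ra Q_{i+n-1}$ are bijective. By the
local criterion of flatness (\cite{Mat} Theorem 22.3), this says exactly that
$\pi^iQ/\pi^{i+n}Q$ is flat over $R/\pi^n$. The surjection
$$\E/\pi^n\E\ra\pi^iQ/\pi^{i+n}Q,\qquad e\mapsto\pi^ie,$$
commutes with $\nabla$, so its kernel is invariant. It is therefore a point of
$Z$ with values in the $R$-algebra $R/\pi^n$, and $n\leq N$. \cqfd

\bigskip

By Lemma \ref{bound} we can choose a model $\E'\subset\E$ for which the integer
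$\deg(\E/\E')$ is minimal. We claim that $G=\E'/\pi\E'$ is semi-stable.

Suppose that $G$ has an invariant subsheaf of positive degree. Its saturation
$\N$ has positive degree too. It is invariant, because the map
$\N\ra(G/\N)\otimes\omega$ is generically zero and has a torsion-free target.
Let $\E''$ be the kernel of $\E'\ra G/\N$. It is invariant. It is also locally
free: take a local basis of $\E'$ whose first vectors lift a basis of $\N$,
and multiply the other vectors by $\pi$. So $\E''$ is a model, and
$$\deg(\E/\E'')=\deg(\E/\E')+\deg(G/\N)<\deg(\E/\E'),$$
against the choice of $\E'$.

It remains to exclude a destabilizing subsheaf defined over an extension
$\kappa'$ of $\kappa$, which we may take of finite degree $m$. Its direct image
on $\X_0$ would be an invariant subsheaf of positive degree of
$G\otimes_\kappa\kappa'\simeq G^{\oplus m}$. Filter it by its intersections
with the partial sums $G^{\oplus j}$. The graded pieces are invariant
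subsheaves of $G$, and one of them has positive degree. We have just seen that
this is impossible. \cqfd

\end{document}
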